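# Ramsey sets in the hypercube: cliques, layers and size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldwasser and Talbot proved that a union of 39 nontrivial cliques of distinct weights is never a 2-Ramsey subset of the hypercube. We lower 39 to 29. For all weights outside finitely many hyperplanes we lower it to 4, which is best possible. We also answer both closing questions of their paper. There are 2-Ramsey sets that meet arbitrarily many layers in every embedding, and the largest 2-Ramsey subset of $Q_d$ has exactly $\binom{d}{\lfloor d/2\rfloor}$ elements.

## 1. Introduction

We identify the vertices of the hypercube $Q_d$ with the subsets of $[d]$. The *weight* of a vertex is its size, and a *layer* consists of all vertices of one weight. An *embedding* of $Q_d$ in $Q_N$ is a map $\psi(A)=B\,\triangle\,\iota(A)$, where $B\subseteq[N]$ and $\iota:[d]\to[N]$ is injective. Thus
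$$|\psi(A)|=b+\varepsilon(A),\qquad \varepsilon(A):=\sum_{j\in A}\varepsilon_j, \tag{1}$$
for an integer $b$ and a sign vector $\varepsilon\in\{\pm1\}^d$.

A set $S\subseteq Q_d$ is *$t$-Ramsey* if, for large $N$, every $t$-colouring of the vertices of $Q_N$ is constant on $\psi(S)$ for some embedding $\psi$. A *clique of weight $a$* is the family of all $a$-subsets of a set $K$. It is *nontrivial* if $|K|\ge a+2$.

### Previous results

Goldwasser and Talbot [5] proved the following. We use the numbering of the arXiv version.

* A union of 39 nontrivial cliques of distinct weights is not 2-Ramsey (Theorem 18 and Lemma 6). Without nontriviality there is no such bound.
* Any union of three cliques of distinct odd weights on disjoint ground sets is 2-Ramsey (Theorems 11 and 13). They report that the same holds for the four weights $1,5,7,9$.
* A set $S$ is $t$-Ramsey if and only if every $t$-colouring of $\mathbb Z$ is constant on $\{b+\varepsilon(A):A\in S\}$ for some $b$ and $\varepsilon$ (Lemma 5).

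Let $l(S)$ be the least number of layers met by an embedded copy of $S$. They asked whether $l(S)$ is unbounded on 2-Ramsey sets (Question 20), and how large a 2-Ramsey subset of $Q_d$ can be (Question 21).

To my knowledge, 39 is the best bound previously known and both questions were open. The recent work [1] on vertex colourings treats a different problem, that of monochromatic subgraphs of Cartesian powers.

### New results

The cliques in the first two theorems need not have disjoint ground sets.

**Theorem 1.** *No set containing nontrivial cliques of 29 distinct weights is 2-Ramsey. If the weights are all at least 2, then 28 suffice.*

**Theorem 2.** *There is an absolute constant $M$ with the following property. If a 2-Ramsey set contains nontrivial cliques of four distinct weights $a_1,\dots,a_4$, then*
$$m_0+m_1a_1+m_2a_2+m_3a_3+m_4a_4=0$$
*for some integers $m_i$, not all zero, with $|m_i|\le M$. Consequently, the number of subsets of $[N]$ that are weight sets of 2-Ramsey unions of nontrivial cliques is $\Theta(N^3)$.*

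Four cannot be replaced by three, because all triples of odd weights occur.

**Theorem 3.** *For all $t\ge2$ and $\ell\ge1$ there is a $t$-Ramsey set $S\subseteq Q_d$ with $l(S)>\ell$ and $d=O(t^3\ell^5)$.*

**Theorem 4.** *Every 2-Ramsey set $S\subseteq Q_d$ satisfies $|S|\le\binom d{\lfloor d/2\rfloor}$. If all its members have weight at most $r$, where $r\le d/2$, then $|S|\le\binom dr$. Both bounds are attained.*

Theorem 1 is not claimed to be sharp. Given the example $1,5,7,9$, the best constant valid for all weights lies between 5 and 29.

## 2. Reduction to a cyclic group

By (1), colouring vertices by the parity of their weight shows that all members of a 2-Ramsey set have weights of the same parity. So we may assume this in Theorems 1 and 2.

**Lemma 5.** *Let $0\le a_1<\dots<a_k<n$ have the same parity, and put $g_i=(n-a_i)/2$. Suppose that $\chi:\mathbb Z_n\to\{\pm1\}$ satisfies:*

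*(i) there is no $x$ with $\chi(x-1)=\chi(x)=\chi(x+1)$;*

*(ii) for every $x$ there is an $i$ with $\chi(x-g_i)=\chi(x+g_i)=-\chi(x)$.*

*Then no set containing nontrivial cliques of weights $a_1,\dots,a_k,n$ is 2-Ramsey.*

*Proof.* Give $v\in Q_N$ the colour $\chi(\lfloor |v|/2\rfloor)$. Suppose there is a monochromatic copy, with $b$ and $\varepsilon$ as in (1).

Consider one of the cliques, of weight $a$. Let its ground set have $p$ positive and $m$ negative signs. If $p,m<a$, the number of positive signs in an $a$-subset takes every value from $a-m$ to $p$. There are $p+m-a+1\ge3$ such values. The copy then meets three layers $r,r+2,r+4$, contrary to (i). Hence $p\ge a$ or $m\ge a$, and the copy meets layer $b+a$ or layer $b-a$.

Put $x=\lfloor(b+n)/2\rfloor$. Both layers $b\pm n$ have colour $\chi(x)$, so this is the colour of the copy. The layers $b\pm a_i$ have colours $\chi(x\mp g_i)$. By (ii), for some $i$ neither has colour $\chi(x)$, a contradiction. ∎

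## 3. Proof of Theorem 1

Among 29 distinct weights of the same parity, at least 28 are at least 2. It therefore suffices to find a colouring as in Lemma 5 when
$$k=27,\qquad g_1,\dots,g_k\text{ are distinct},\qquad 1\le g_i\le (n-2)/2 .$$
For each $x$, the 55 points $x,\ x\pm g_i$ of $\mathbb Z_n$ are then distinct, and $x-g_i$ is not adjacent to $x+g_i$.

As in [5], we secure (i) by giving opposite colours to paired neighbours. For (ii) we use an induction modelled on the lopsided local lemma [3] and its applications to satisfiability [2, 4]. The usual induction deletes every conflicting constraint. Ours first weakens the constraint, at about half the cost.

We fix the constants
$$\lambda=1+\frac1{3308},\qquad \Lambda=\lambda^{114},\qquad q=\frac34\Lambda,\qquad \kappa=\frac14\Lambda^2q^{27}.$$
We have $114\cdot29+2=3308$, $\lambda^{3308}<e$ and $(4/3)^{27}>2362$. Hence
$$\Lambda<\frac98,\qquad \kappa\lambda^2<\frac{e}{4\cdot2362}<\lambda-1,\qquad 110\,q^{27}<\frac{110e}{2362}<1. \tag{2}$$

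### 3.1 The constraints

Pair the points of $\mathbb Z_n$ as $\{0,1\},\{2,3\},\dots$, and call paired points *mates*. Each pair receives opposite colours, in an order chosen by an independent uniform Boolean variable. If $n$ is odd, the unpaired point $n-1$ receives the colour opposite to that of $n-2$. Every point has a neighbour of the other colour, so (i) holds.

For a paired point $x$ and a colour $\sigma$, the statement $\chi(x)=\sigma$ is a literal, denoted $L(x,\sigma)$. Each literal has exactly two such descriptions: $L(x,\sigma)=L(x',-\sigma)$, where $x'$ is the mate of $x$. Condition (ii) says that, for all $x$ and $\sigma$,
$$[\chi(x)=\sigma]\ \vee\ \bigvee_{i=1}^{27}\big([\chi(x-g_i)=\sigma]\wedge[\chi(x+g_i)=\sigma]\big). \tag{3}$$

At most 110 of these formulas involve the unpaired point. Call them *exceptional*, and call the others *constraints*. A constraint has 55 distinct literals, although it may contain both a literal and its negation. We call $L(x,\sigma)$ its *head*. The two literals of a binary term are *partners*; they belong to different variables.

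A literal of a constraint is *heavy* if it is the head, or if its partner is the negation of the head. Otherwise it is *light*. We claim that
$$\text{each literal occurs in at most 110 constraints and is heavy in at most 4.} \tag{4}$$
Indeed, a description $L(y,\sigma)$ is used in at most 55 constraints and is the head of at most one. Suppose its partner is the negation of the head $L(x,\sigma)$. Then $y=2x-x'$, so $x$ is the neighbour of $y$ that is not the mate of $y$. This determines $x$, and (4) follows.

### 3.2 Prices

Identify an assignment $\omega$ to a set $V$ of variables with its set of true literals. Expectations are over uniform $\omega$, and a literal also denotes its indicator function.

A *test function* on $V$ is a nonnegative function $G$, increasing under inclusion, defined on **all** sets of literals of $V$. This includes sets containing both a literal and its negation.

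A function $f\ge0$ of the variables in $V$ *has price $\pi$* if there are numbers $u_X\ge0$, indexed by the sets $X$ of literals of $V$, such that $\sum_Xu_X\Lambda^{|X|}\le\pi$ and
$$\mathbb E[f(\omega)G(\omega)]\le\sum_Xu_X\,\mathbb E[G(\omega\cup X)]\quad\text{for every test function }G.$$
Any number larger than a price is again a price.

**Lemma 6.**

*(a) Prices respect nonnegative linear combinations. They multiply under products of functions on disjoint sets of variables. They remain valid when $V$ is enlarged.*

*(b) The indicator of one assignment to $m$ variables has price $(\Lambda/2)^m$.*

*(c) If $y,z$ are literals of different variables, then $1-yz$ has price $q$.*

*Proof.* (a) The first assertion is clear. For a product $f_1f_2$, apply the inequality for $f_1$ to the test function $T\mapsto\mathbb E_{\omega_2}[f_2(\omega_2)G(T\cup\omega_2)]$. Then apply the inequality for $f_2$ to each resulting term. Enlarging $V$ is the case $f_2=1$.

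(b) For a single variable, $\mathbb E[yG]=\frac12G(\{y\})\le\frac12\mathbb E[G(\omega\cup\{y\})]$. Now use (a).

(c) Put $A=G(\{\bar y,\bar z\})$, $B=G(\{\bar y,z\})$ and $C=G(\{y,\bar z\})$. Monotonicity gives
$$4\,\mathbb E[G(\omega\cup\{\bar y\})]\ge A+\max(A,C)+2B\ge\tfrac43A+2B+\tfrac23C,$$
$$4\,\mathbb E[G(\omega\cup\{\bar z\})]\ge A+\max(A,B)+2C\ge\tfrac43A+\tfrac23B+2C.$$
Adding these, we obtain
$$\mathbb E[(1-yz)G]=\tfrac14(A+B+C)\le\tfrac38\,\mathbb E[G(\omega\cup\{\bar y\})]+\tfrac38\,\mathbb E[G(\omega\cup\{\bar z\})].\qquad∎$$

For a constraint $C$ and any set $T$ of literals, let $F_C(T)=0$ if $T$ contains the head or both literals of some binary term. Otherwise let $F_C(T)=1$. Thus $F_C$ is decreasing, and $F_C(\omega)$ indicates that $C$ fails. For a literal $y$ of $C$, put $F_{C,y}(T)=F_C(T\cup\{y\})$.

**Lemma 7.**

*(a) Consider a disjunction of $r$ binary terms, with or without a head. Suppose all its literals are distinct and partners belong to different variables. Its failure indicator has price $q^r$ if there is no head, and price $\frac\Lambda2q^r$ if there is one.*

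*(b) If $y$ is a light literal of a constraint $C$, there is a number $w=w_{C,y}\in[0,1]$ such that both $F_C-wF_{C,y}$ and $wF_{C,y}$ have price $\kappa$.*

*Proof.* Form the multigraph whose vertices are the variables of the formula and whose edges are its binary terms. It has no loops and has maximum degree at most 2. The variable of the head has degree at most 1.

Fix a component with $m$ edges. Put $\pi=\frac\Lambda2q^m$ if it contains the variable of the head, and $\pi=q^m$ otherwise. Let $f$ indicate that all its terms are false, including the head if present. We prove the following.

> The function $f$ has price $\pi$. If $z$ is the partner of a light literal $y$ in this component, then $fz$ and $f\bar z$ have prices $u$ and $v$ with $u\le\Lambda\pi/2$ and $u+v\le\Lambda\pi$.

After renaming literals, the binary terms are $y_0\wedge\bar y_1,\ \dots,\ y_{m-1}\wedge\bar y_m$, where $y_m=y_0$ if the component is a cycle. They are all false exactly when $y_0\le y_1\le\dots\le y_m$. There are four cases.

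*One edge, no head.* Lemma 6(c) gives the price of $f$. The function $fz=\bar yz$ has price $\Lambda^2/4=\Lambda\pi/3$, and $f\bar z=\bar z$ has price $\Lambda/2=2\pi/3$.

*A path with $m\ge2$ edges, no head.* There are $m+2$ assignments with $f=1$, and $z$ is true in at most $m$ of them. Price each by Lemma 6(b). Since $\Lambda<9/8$,
$$(m+2)(\Lambda/2)^{m+1}=\tfrac{m+2}2\left(\tfrac23\right)^m\Lambda\pi\le\tfrac89\Lambda\pi\le\pi,\qquad m(\Lambda/2)^{m+1}\le\tfrac49\Lambda\pi .$$

*A cycle.* Here $m\ge2$. There are two assignments with $f=1$, each of price $(\Lambda/2)^m\le\frac49\pi$. The literal $z$ is true in exactly one.

*The component of the head.* This is a path with $m\ge0$, and we may take the head to be $\bar y_0$. Only the assignment $y_0=\dots=y_m=1$ has $f=1$, so $f$ has price $(2/3)^m\pi$. One of $fz,f\bar z$ equals $f$ and the other is zero, which suffices for $m\ge2$. If $m=1$, the only light literal is $y_0$, so $z=\bar y_1$ and $fz=0$. If $m=0$, there is no light literal.

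Multiplying over components proves (a). It also shows that $F_Cz$ and $F_C\bar z$ have prices $u$ and $v$ with $u\le\kappa$ and $u+v\le2\kappa$. On assignments we have $F_{C,y}=F_C\bar z$. Take $w=1$ if $v\le\kappa$, and $w=\kappa/v$ otherwise. Then $wv\le\kappa$ and $u+(1-w)v\le\kappa$, which proves (b). ∎

### 3.3 The induction

A *system* $\Phi$ assigns to each constraint $C$ a function $f_C$ in one of three states:

* state 2: $f_C=F_C$;
* state 1: $f_C=w_{C,y}F_{C,y}$ for some light literal $y$ of $C$;
* state 0: $f_C=0$.

Its *height* is the sum of the states. Put
$$G_\Phi=\prod_C(1-f_C),\qquad Z(\Phi)=\mathbb E[G_\Phi(\omega)].$$
Then $G_\Phi$ is a test function. A *step* lowers the state of one constraint by one. A step can only increase $G_\Phi$, at every set of literals.

**Lemma 8.** *For every system $\Phi$:*

*(a) every step $\Phi\to\Phi'$ satisfies $Z(\Phi')\le\lambda Z(\Phi)$;*

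*(b) every function $f$ of price $\pi$ satisfies $\mathbb E[fG_\Phi]\le\pi Z(\Phi)$.*

*Proof.* We use induction on the height, proving (a) and then (b).

(a) At height 0 there are no steps. Otherwise, let the step change $f_C$ to $f_C'$, and let $\Psi$ be obtained from $\Phi$ by putting $C$ in state 0. By Lemma 7(b), $f_C-f_C'$ has price $\kappa$. Also, $\Psi$ either equals $\Phi'$ or is one step from it. Both $\Psi$ and $\Phi'$ have smaller height than $\Phi$, so
$$Z(\Phi')-Z(\Phi)=\mathbb E[(f_C-f_C')G_\Psi]\le\kappa Z(\Psi)\le\kappa\lambda Z(\Phi').$$
By (2), $1-\kappa\lambda\ge1/\lambda$. This proves (a).

(b) Given a literal $y$, modify each constraint $C$ containing $y$ as follows. If $C$ is in state 2 and $y$ is light, replace $f_C$ by $w_{C,y}F_{C,y}$. Otherwise bring $C$ to state 0. This takes at most one step if $y$ is light in $C$, and at most two if it is heavy. By (4), it takes at most 114 steps in all.

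In the resulting system $\Phi^y$, the value $G_{\Phi^y}(T)$ does not depend on whether $y\in T$. Hence
$$G_\Phi(T\cup\{y\})\le G_{\Phi^y}(T\cup\{y\})=G_{\Phi^y}(T)\qquad\text{for all }T.$$
Repeat this for each literal of a set $X$. Part (a), now known up to the height of $\Phi$, applies to every step. Therefore
$$\mathbb E[G_\Phi(\omega\cup X)]\le\lambda^{114|X|}Z(\Phi)=\Lambda^{|X|}Z(\Phi).$$
Now (b) follows from the definition of a price. ∎

To finish the proof of Theorem 1, let $\Phi$ have every constraint in state 2. Then $Z(\Phi)$ is the probability that all constraints hold. The system of height 0 has $Z=1$, so Lemma 8(a) gives $Z(\Phi)>0$.

From each exceptional formula, delete the one term involving the unpaired point. This term may be the head. The shortened formula implies the original one. By Lemma 7(a), its failure indicator has price $\max(q^{27},\frac\Lambda2q^{26})=q^{27}$.

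Condition on all constraints holding. By Lemma 8(b) and (2), some shortened formula fails with conditional probability at most $110q^{27}<1$. So some assignment satisfies every formula (3), and Lemma 5 completes the proof. ∎

## 4. Proof of Theorem 2

We first solve the colouring problem on the circle $\mathbb T=\mathbb R/2\mathbb Z$. Take parameters with
$$|\alpha-\tfrac23|<\tfrac1{24},\qquad 0<2\eta<\beta<\gamma-\eta,\qquad\gamma+\eta<\tfrac18. \tag{5}$$
Put $I=(\gamma,\gamma+\eta)$. For $y\notin\mathbb Z$, let $\phi(y)$ be the sign of $\sin\pi y$, reversed when the distance from $y$ to $\mathbb Z$ lies in $I$. Then $\phi(y+1)=\phi(-y)=-\phi(y)$.

The function $\phi$ equals $1$ on $(\frac18,\frac78)$ and $-1$ on $(\frac98,\frac{15}8)$. The points $y-\alpha,y,y+\alpha$ cut $\mathbb T$ into arcs shorter than $\frac34$. So they meet both intervals and are never monochromatic.

We claim that, for all but finitely many $y$, there is a $u\in\{1+\eta,\,1+\beta,\,\gamma\}$ with
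$$\phi(y-u)=\phi(y+u)=-\phi(y).$$
By symmetry, assume $0<y<\frac12$. Note that $\phi=1$ on $(0,\frac78)\setminus I$.

* If $y<\eta$, then $y+\gamma\in I$ and $-\gamma<y-\gamma<0$. Take $u=\gamma$.
* If $y\in I$, then $0<y-\gamma<\eta$ and $\gamma+\eta<y+\gamma<\frac14$. Take $u=\gamma$.
* If $y\in(I-\eta)\cup(I+\eta)$, then $0<y-\beta<\gamma$ and $\gamma+\eta<y+\beta<\frac12$. So $\phi(y\pm\beta)=\phi(y)=1$. Take $u=1+\beta$.
* For every other $y>\eta$, we have $\phi(y\pm\eta)=\phi(y)=1$. Take $u=1+\eta$.

This proves the claim.

The vectors $(\alpha,1+\eta,1+\beta,\gamma)$ allowed by (5) form a nonempty open set $U\subset\mathbb T^4$. Fix a real trigonometric polynomial
$$P(v)=\sum_{h\in\mathbb Z^4,\ \|h\|_\infty\le H}c_he^{\pi i\,h\cdot v}$$
that has $c_0>0$ and is negative outside $U$. To obtain one, take a continuous function of mean 1 supported in $U$, subtract $\frac12$, and approximate uniformly to within $\frac14$.

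Now let a 2-Ramsey set contain nontrivial cliques of weights $a_1<a_2<a_3<a_4=n$. Put $g_i=(n-a_i)/2$ and
$$v_r=\frac{2r}n(1,g_1,g_2,g_3)\in\mathbb T^4\qquad(r\in\mathbb Z_n).$$
Suppose some $v_r$ lies in $U$, and let $\phi$ be the corresponding colouring. Choose $y_0$ so that the points $y_0+2rx/n$ avoid the finitely many exceptions. Then $\chi(x)=\phi(y_0+2rx/n)$ satisfies the hypotheses of Lemma 5, a contradiction.

Hence the average of $P(v_r)$ over $r$ is negative. This average is the sum of the $c_h$ for which $n$ divides $h_0+h_1g_1+h_2g_2+h_3g_3$. Since $c_0>0$, some nonzero $h$ with $\|h\|_\infty\le H$ satisfies $h_0+\sum_ih_ig_i=jn$ for an integer $j$. Here $|j|\le4H$, and
$$2h_0-h_1a_1-h_2a_2-h_3a_3+(h_1+h_2+h_3-2j)a_4=0 .$$
So we may take $M=11H$.

It remains to count weight sets. Call a set $B$ of weights *free* if $1$ and the elements of $B$ satisfy no nontrivial integer relation with coefficients bounded by $M$. Let $W\subseteq[N]$ be the weight set of a 2-Ramsey union of nontrivial cliques, and let $B$ be a maximal free subset of $W$. Then $|B|\le3$.

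Each $a\in W\setminus B$ satisfies a bounded relation with $1$ and $B$ in which its own coefficient is nonzero. Given $B$, this leaves at most $(2M+1)^5$ possible values of $a$. So there are $O(N^3)$ sets $W$. The triples of odd weights from [5] give the matching lower bound. ∎

## 5. Proof of Theorem 3

Let $h\ge3$ be the odd member of $\{t\ell,t\ell+1\}$. Put $p_j=h\ell+j$ for $j\in[\ell]$. The numbers $mp_j$, for $m\in[h]$ and $j\in[\ell]$, are distinct, because $mp_j=mh\ell+mj$ with $1\le mj\le h\ell$.

Take disjoint blocks of coordinates $B_{j,m}$ of size $2hp_j$, and put $B_{j,h+1}=B_{j,1}$. For each $j$, the blocks thus form a cycle of odd length $h$. The total number of coordinates is $d\le2h^2(h+1)\ell^2=O(t^3\ell^5)$.

Let $S_{j,m}$ consist of the subsets of $B_{j,m}\cup B_{j,m+1}$ having exactly $mp_j$ elements in each of the two blocks. Define
$$S=\{\varnothing\}\cup\bigcup_{j,m}S_{j,m}.$$

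**Every copy meets more than $\ell$ layers.** Fix a sign vector $\varepsilon$. Label each block with a sign taken by at least half of its coordinates. As $h$ is odd, for each $j$ two consecutive blocks $B_{j,m},B_{j,m+1}$ have the same label. Each has at least $hp_j\ge mp_j$ coordinates of that sign. So some $A\in S_{j,m}$ has $|\varepsilon(A)|=2mp_j$.

These $\ell$ values are distinct and nonzero, while $\varepsilon(\varnothing)=0$. By (1), $l(S)\ge\ell+1$.

**The set is $t$-Ramsey.** We use the standard proof of Poincaré recurrence. Fix a $t$-colouring of $\mathbb Z$. Call $b$ *$j$-bad* if none of the integers $b+2mp_j$, $m\in[h]$, has the colour of $b$.

Among $h+1$ consecutive terms of a progression with difference $2p_j$, no two $j$-bad terms have the same colour. So the $j$-bad integers have upper density at most $t/(h+1)<1/\ell$. Hence some $b$ is not $j$-bad for any $j$. For each $j$, choose $m_j\in[h]$ such that $b+2m_jp_j$ has the colour of $b$.

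Now choose $\varepsilon$ constant on each block. Around the $j$th cycle let the signs alternate, except that $B_{j,m_j}$ and $B_{j,m_j+1}$ are both positive. This is possible because $h$ is odd. Then $\varepsilon(A)=2m_jp_j$ for $A\in S_{j,m_j}$, and $\varepsilon(A)=0$ for all other $A\in S$.

Thus $\{b+\varepsilon(A):A\in S\}$ is monochromatic. By [5, Lemma 5], quoted in the introduction, $S$ is $t$-Ramsey. ∎

## 6. Proof of Theorem 4

Every layer is 2-Ramsey by Ramsey's theorem, so the bounds are attained.

For the upper bounds, regard $S$ as a subset of $\mathbb F_2^d$. Let $P_j$ be the space of functions $S\to\mathbb F_2$ given by polynomials of degree at most $j$. Write $x_B=\prod_{i\in B}x_i$. Let $e_j(I)$ be the $j$th elementary symmetric polynomial in the variables $x_i$, $i\in I$.

Step 1 is the only use of the Ramsey property. The reduction to ballot monomials in Step 3 follows the one used by Hegedűs and Rónyai [6] for a single layer.

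**Step 1: $e_j([d])\in P_{j-1}$ for $1\le j\le d$.**

Colour $v\in Q_N$ by $\binom{|v|}j \bmod 2$. This is the $j$th elementary symmetric polynomial in the $N$ coordinates of $v$. An embedding substitutes $x_i$ or $x_i+1$ for coordinate $\iota(i)$, and constants for the other coordinates.

So the colour of $\psi(x)$ is $e_j([d])$ plus a polynomial of degree less than $j$. For some $\psi$ this function is constant on $S$, which proves the assertion.

**Step 2: if $R\subseteq[d]$ and $|R|<j\le d$, then $e_j([d]\setminus R)\in P_{j-1}$.**

Over $\mathbb F_2$ we have
$$\prod_{i\in R}(1+zx_i)\prod_{i\in[d]}(1+zx_i)=\prod_{i\in R}(1+z^2x_i^2)\prod_{i\in[d]\setminus R}(1+zx_i).$$
Compare the coefficients of $z^j$. On the left the coefficient is $\sum_{m=0}^{|R|}e_m(R)\,e_{j-m}([d])$. It lies in $P_{j-1}$ by Step 1, since $j-m\ge1$ in every term.

On the right it is $e_j([d]\setminus R)$ plus monomials of degree $j$ containing a square. Those monomials lie in $P_{j-1}$, because $x_i^2=x_i$ on $S$. The assertion follows.

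**Step 3: ballot monomials span.**

Call $B=\{b_1<\dots<b_m\}\subseteq[d]$ a *ballot set* if $b_j\ge2j$ for all $j$. Suppose $B$ is not a ballot set, and choose $j$ with $b_j<2j$. Put $J=\{b_1,\dots,b_j\}$ and $R=[b_j]\setminus J$. Then $|R|<j$, so Step 2 gives
$$x_{B\setminus J}\;e_j([d]\setminus R)\in P_{m-1}.$$

The set $J$ consists of the $j$ smallest elements of $[d]\setminus R$. So one monomial of this product is $x_B$. Every other monomial either contains a square, and so lies in $P_{m-1}$, or equals $x_{B'}$ for an $m$-set $B'$ with larger sum than $B$.

Use induction on $m$ and, for fixed $m$, downward induction on the sum of $B$. It follows that, for every $r$, the space $P_r$ is spanned by the $x_B$ with $B$ a ballot set of size at most $r$.

**Step 4: counting.**

By the ballot theorem, there are $\binom dm-\binom d{m-1}$ ballot $m$-sets for $m\le d/2$. There are none for larger $m$. Therefore
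$$\dim P_r\le\binom d{\min(r,\lfloor d/2\rfloor)}.$$

Every function on $S$ lies in $P_d$, so $|S|=\dim P_d\le\binom d{\lfloor d/2\rfloor}$. If all members of $S$ have weight at most $r\le d/2$, then $x_B$ vanishes on $S$ whenever $|B|>r$. In that case $|S|=\dim P_r\le\binom dr$. ∎
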